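\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{examplecont}{Example 1 (Continued)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Minimax Regret Rules for Convex Parameter Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I study the choice between two policies based on a Gaussian sample when welfare may be only partially identified. Yata (2021) solved the minimax regret problem for convex and centrosymmetric parameter spaces. I show that convexity alone suffices. The minimax regret equals that of the hardest two-point subproblem, is the value of a convex program, and is attained by a threshold or probit rule in one linear index. The result covers shape restrictions and all log-concave losses. Whenever the data lower the minimax regret, it is also attained by a nonrandomized rule. Under mean square regret and other powers of regret, a logistic rule is optimal. With three policies this structure fails, even under centrosymmetry: the optimal rule can require arbitrarily many linear indices.
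\end{abstract}

\section{Introduction}

When data do not reveal which of two policies is better, a policymaker must rely on prior restrictions to extrapolate. Many credible restrictions are one-sided. Demand slopes downward, returns diminish, and effects measured in a pilot study shrink when a program is scaled up. The general finite-sample theory of policy choice under partial identification does not cover such restrictions.

That theory is due to Yata (2021). The policymaker observes $Y\sim\mathcal N(m(\theta),\Sigma)$, the welfare contrast between the policies is $L(\theta)$, and both $m$ and $L$ are linear. Yata derives a minimax regret rule when the parameter space $\Theta$ is convex and centrosymmetric (i.e., $\Theta=-\Theta$) and a certain supremum is attained. He leaves noncentrosymmetric spaces and multiple policies as open problems.

The main result of this paper removes both the symmetry and the attainment condition (Theorem \ref{thm:main}). For every convex $\Theta$, the problem is exactly as hard as its hardest two-point subproblem, and an optimal rule depends on one weighted sum of the observations. The loss may be any log-concave function of $\theta$, and it may differ between the two kinds of error.

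The proof does not guess a rule and then verify it. On the probit scale, a bound on regret requires the probability of choosing policy 1 to lie above a concave function and below a convex function. The two-point bounds say precisely that an affine function of admissible slope fits between them.

I then establish three further results. First, randomization is unnecessary whenever the data have any value (Theorem \ref{thm:pure}). Some rule of the form $\one\{w'Y\in A\}$, where $A$ is a finite union of intervals, is exactly minimax regret. In the centrosymmetric case, the number of intervals needed is at most a constant times the ratio of the length of the identified set to the standard error, and this order is sharp. Second, two-point subproblems also solve the problem under mean square regret and every other power of regret above one, and the optimal rule is logistic (Theorem \ref{thm:power}). Third, the results do not extend to three policies (Theorem \ref{thm:three}). For each $n\ge3$, there is a centrosymmetric three-policy problem whose unique minimax regret rule needs all $n$ coordinates of the sample and whose least favorable priors have $n+1$ support points.

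\paragraph{Related Literature.}
Minimax regret treatment choice was developed by Manski (2004, 2007). Stoye (2012) solves a univariate Gaussian problem under partial identification and introduces the probit rule used below. Tetenov (2012) treats asymmetric regret under point identification. Ishihara and Kitagawa (2021) optimize over linear threshold rules. The closest paper is Yata (2021), which adapts the hardest one-dimensional subfamily method of Donoho (1994). Montiel Olea, Qiu, and Stoye (2026b) solve Gaussian limit problems in which the bounds on the welfare contrast are affine. For bounds that are only directionally differentiable, they assume convexity and centrosymmetry. Theorem \ref{thm:main} allows an arbitrary concave upper bound and an unrelated convex lower bound.

Montiel Olea, Qiu, and Stoye (2026a) show that, under severe partial identification, minimax regret rules that are monotone in the optimal index must randomize. They also find the least randomizing rule in a regular class; see Qiu and Stoye (2026). The rules in Theorem \ref{thm:pure} are in general not monotone, so the results are compatible. The idea of using sampling noise as a randomization device goes back to Dvoretzky, Wald, and Wolfowitz (1951), whose exact result concerns finitely many distributions.

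Kitagawa, Lee, and Qiu (2022, 2023) derive logistic rules under mean square regret for a scalar signal, with either point identification or a symmetric identified set of fixed length. The 2023 paper conjectures an extension to Yata's multivariate setting and leaves other identified sets open. Theorem \ref{thm:power} provides the extension for all convex parameter spaces.

Finally, it is classical that a linear test is minimax between two convex sets of Gaussian means (Burnashev, 1979; Goldenshluger, Juditsky, and Nemirovski, 2015). This is the case of Theorem \ref{thm:main} in which the loss is constant on each set. Under regret, the loss varies with the parameter, and the two sets of means may overlap.

\section{Problem Setup and Examples}

\subsection{Data-generating Model}

The policymaker observes $Y\sim\mathcal N(m(\theta),\Sigma)$ in $\R^n$. The parameter $\theta$ lies in a known subset $\Theta$ of a real vector space of any dimension. The map $m$ and the positive-definite matrix $\Sigma$ are known. After multiplying $Y$ by $\Sigma^{-1/2}$, I take $\Sigma=I_n$. I write $\Phi$ and $\phi$ for the standard normal distribution function and density, and $\|\cdot\|$ for the Euclidean norm.

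\subsection{Policy Choice Problem and Optimality Criterion}

A \emph{decision rule} is a measurable map $\delta:\R^n\to[0,1]$ that gives the probability of choosing policy 1 over policy 0. Rules that agree almost everywhere are identified. Let $\ell_a(\theta)\ge0$ be the loss from failing to choose policy $a$. The regret of $\delta$ and the minimax risk are
\[
R(\delta,\theta)=\ell_1(\theta)\,\E_\theta[1-\delta(Y)]+\ell_0(\theta)\,\E_\theta[\delta(Y)],
\qquad
\cR(\Theta)=\inf_\delta\sup_{\theta\in\Theta}R(\delta,\theta).
\]
A rule that attains the infimum is \emph{minimax regret}.

\begin{assumption}\label{as}
(i) $\Theta$ is convex and $m$ is affine; (ii) $\ell_0$ and $\ell_1$ are finite and log-concave on $\Theta$, with $\ell_0\ell_1=0$; (iii) $\Theta_a=\{\theta\in\Theta:\ell_a(\theta)>0\}$ is nonempty for $a=0,1$.
\end{assumption}

Here, log-concavity means $\ell_a(s\theta+(1-s)\tilde\theta)\ge\ell_a(\theta)^s\ell_a(\tilde\theta)^{1-s}$ for $s\in(0,1)$. The leading case is \emph{welfare regret}, in which $\ell_1=\max\{L,0\}$ and $\ell_0=\max\{-L,0\}$ for an affine welfare contrast $L$. Positive multiples and powers of these losses also qualify. Condition (iii) only excludes problems in which one policy is known to be optimal. I impose no topological condition on $\Theta$.

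\subsection{Examples}

\begin{example}[Scaling Up with Attenuation]
A pilot study yields $Y\sim\mathcal N(\mu,\sigma^2)$ with $\mu\ge0$. The effect $\tau$ at scale satisfies $\gamma\mu\le\tau\le\mu$ for a known $\gamma\in(0,1)$, and the program has a known cost $c>0$. Then $\theta=(\mu,\tau)$ and $L(\theta)=\tau-c$. The parameter space is a convex cone with no center of symmetry.
\end{example}

\begin{example}[Eligibility Cutoff Choice under Shape Restrictions]\label{ex:rd}
As in Yata (2021), let $Y_i\sim\mathcal N(f(x_i,d_i),\sigma_i^2)$ independently, where $d_i=\one\{x_i\ge c_0\}$. The contrast from lowering the cutoff to $c_1$ is the average of $f(x_i,1)-f(x_i,0)$ over units with $c_1\le x_i<c_0$, net of cost. Suppose that each $f(\cdot,d)$, defined on $[\min_i x_i,\max_i x_i]$, takes values in $[0,1]$. Suppose also that it satisfies any combination of monotonicity, concavity, and a Lipschitz bound. The problem depends only on the $2n$ values $f(x_i,d)$, which range over a polytope that is generally not centrosymmetric.
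\end{example}

\section{Minimax Regret Rules for Convex Parameter Spaces}

I first solve the subproblems in which $\Theta$ is replaced by two points. I then express the hardest of them as a convex program and show that it is as hard as the full problem.

\subsection{Minimax Regret Rules for Two-point Subproblems}

Take $\theta_0\in\Theta_0$ and $\theta_1\in\Theta_1$, and write
\[
u=\ell_1(\theta_1),\qquad v=\ell_0(\theta_0),\qquad \mu_a=m(\theta_a),\qquad d=\|\mu_1-\mu_0\|.
\]
By monotonicity, there is a unique pair $(z_0,z_1)\in\R^2$ such that
\begin{equation}\label{eq:z}
z_0+z_1=d,\qquad u\,\Phi(-z_1)=v\,\Phi(-z_0).
\end{equation}
Let $\rho(\theta_0,\theta_1)$ be the common value in the second equation. If $d=0$, then $\Phi(z_1)=u/(u+v)$ and $\rho(\theta_0,\theta_1)=uv/(u+v)$.

\begin{lemma}[Two-point Subproblems]\label{lem:two}
The minimax risk over $\{\theta_0,\theta_1\}$ is $\rho(\theta_0,\theta_1)$. If $d>0$, the unique minimax regret rule for this subproblem is
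\begin{equation}\label{eq:np}
\delta(Y)=\one\{(\mu_1-\mu_0)'(Y-\mu_0)\ge d\,z_0\}.
\end{equation}
If $d=0$, a rule is minimax regret for it if and only if $\E_{\theta_0}[\delta(Y)]=u/(u+v)$.
\end{lemma}

\begin{proof}
Regret is at most $\rho(\theta_0,\theta_1)$ at both points if and only if $\E_{\theta_0}[\delta]\le\Phi(-z_0)$ and $\E_{\theta_1}[\delta]\ge\Phi(d-z_0)$. If $d>0$, the Neyman--Pearson lemma shows that \eqref{eq:np} is the only such rule. If $d=0$, the two expectations coincide, as do the two bounds. In both cases, the inequalities can be met, but only with equality.
\end{proof}

\subsection{Hardest Two-point Subproblem}

Let $\rho^*=\sup_{\theta_0\in\Theta_0,\theta_1\in\Theta_1}\rho(\theta_0,\theta_1)>0$, and call a pair that attains $\rho^*$ a \emph{hardest pair}. For fixed $(\theta_0,\theta_1)$, any two numbers whose sum is at least $d$ weakly exceed the solution of \eqref{eq:z} in at least one coordinate. Therefore
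\begin{equation}\label{eq:program}
\begin{aligned}
\log\rho^*=\sup_{\theta_a\in\Theta_a,\ z_a\in\R}\ &\min_{a\in\{0,1\}}\{\log\ell_a(\theta_a)+\log\Phi(-z_a)\}\\
\text{s.t. }\ &\|m(\theta_1)-m(\theta_0)\|\le z_0+z_1.
\end{aligned}
\end{equation}
The objective is concave and the constraint set is convex. In Example \ref{ex:rd}, this is a convex program with $4n+2$ unknowns, and a hardest pair exists by compactness.

\subsection{Main Result: Minimax Regret Rule for the Full Problem}

For $\|w\|\le1$ and $b\in[-\infty,\infty]$, define
\[
\delta_{w,b}(Y)=\begin{cases}
\one\{w'Y+b\ge0\}&\text{if }\|w\|=1,\\[2pt]
\Phi\!\left(\dfrac{w'Y+b}{(1-\|w\|^2)^{1/2}}\right)&\text{if }\|w\|<1.
\end{cases}
\]
In both cases, $\E_\theta[\delta_{w,b}(Y)]=\Phi(w'm(\theta)+b)$. The values $b=\pm\infty$ give the two rules that always choose the same policy. For $z\in\R$, let $\lambda_1(z)=\phi(z)/\Phi(-z)$ and $\lambda_0(z)=\phi(z)/\Phi(z)$.

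\begin{theorem}[Minimax Regret Rule for the Full Problem]\label{thm:main}
Under Assumption \ref{as}, the following holds.
\begin{enumerate}
\item $\cR(\Theta)=\rho^*$, and some rule $\delta_{w,b}$ is minimax regret.
\item If $(\theta_0,\theta_1)$ is a hardest pair with $\mu_0\ne\mu_1$, then \eqref{eq:np} is the unique minimax regret rule.
\item Let $(\theta_0,\theta_1)\in\Theta_0\times\Theta_1$ satisfy $\mu_0=\mu_1=\mu^*$, and let $z=\Phi^{-1}(u/(u+v))$. The pair is hardest if and only if there is a vector $w$ with $\|w\|\le1$ such that, for all $\theta\in\Theta$,
\begin{equation}\label{eq:super}
\ell_1(\theta)\le u\,e^{\lambda_1(z)w'(m(\theta)-\mu^*)},\qquad
\ell_0(\theta)\le v\,e^{-\lambda_0(z)w'(m(\theta)-\mu^*)}.
\end{equation}
In that case, $\delta_{w,b}$ is minimax regret if and only if \eqref{eq:super} holds and $b=z-w'\mu^*$. Under welfare regret, \eqref{eq:super} is equivalent to
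\begin{equation}\label{eq:linear}
-v\,[1-\lambda_0(z)w'(m(\theta)-\mu^*)]\le L(\theta)\le u\,[1+\lambda_1(z)w'(m(\theta)-\mu^*)]\quad\text{for all }\theta\in\Theta.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Part (i) needs no hardest pair. When one exists, the segment joining its two points is a hardest one-dimensional subfamily, and there are two regimes. In part (ii), the data are informative about which of the two points is true, and the rule is a threshold rule. In part (iii), the two points are observationally equivalent. The minimax risk then equals the one the policymaker would face if the mean were known to be $\mu^*$, so sampling error is costless in the worst case.

\begin{examplecont}
Let $\mu^*=c/\sqrt\gamma$, $\theta_1=(\mu^*,\mu^*)$, and $\theta_0=(\mu^*,\gamma\mu^*)$. Then $v=c(1-\sqrt\gamma)$, $u=v/\sqrt\gamma$, and $\Phi(z)=1/(1+\sqrt\gamma)$. Put $s=c\,\phi(z)(1-\gamma)/\gamma$, so that $u\lambda_1(z)=s$ and $v\lambda_0(z)=\gamma s$. For the normalized sample $Y/\sigma$ and $w=\sigma/s$, condition \eqref{eq:linear} reads $\gamma\mu-c\le L(\theta)\le\mu-c$, which holds. Thus, if $\sigma<s$,
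\[
\delta^*(Y)=\Phi\!\left(\frac{Y-c/\sqrt\gamma+sz}{(s^2-\sigma^2)^{1/2}}\right)\ \text{ is minimax regret, and }\ 
\cR(\Theta)=c\,\frac{1-\sqrt\gamma}{1+\sqrt\gamma}.
\]
At the least favorable mean, the program is adopted with probability greater than one-half.
\end{examplecont}

\subsubsection{Relation to Existing Results}\label{sec:relation}

Consider Yata's setting: welfare regret, linear $L$ and $m$, and $\Theta=-\Theta$. Let $\omega(\epsilon)=\sup\{L(\theta):\|m(\theta)\|\le\epsilon,\ \theta\in\Theta\}$, and assume $\omega(0)<\infty$. Program \eqref{eq:program} is invariant under $(\theta_0,\theta_1,z_0,z_1)\mapsto(-\theta_1,-\theta_0,z_1,z_0)$. By concavity, it suffices to consider $\theta_0=-\theta_1$ and $z_0=z_1$. This gives Yata's formula $\cR(\Theta)=\sup_{\epsilon\ge0}\omega(\epsilon)\Phi(-\epsilon)$, and part (ii) gives his threshold rule.

For the other regime, Yata (2021, Lemma B.4) shows that if $\omega'(0)>0$, there is a unit vector $w^*$ such that
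\begin{equation}\label{eq:yata}
L(\theta)\le\omega(0)+\omega'(0)\,(w^*)'m(\theta)\quad\text{for all }\theta\in\Theta.
\end{equation}
Let $s^*=2\phi(0)\omega(0)/\omega'(0)$. If $s^*\ge1$, then \eqref{eq:yata} is condition \eqref{eq:linear} with $\mu^*=0$, $u=v=\omega(0)$, $z=0$, and $w=w^*/s^*$. The resulting rule is his probit rule.

\section{Eliminating Randomization}

The rule $\delta_{w,b}$ randomizes when $\|w\|<1$ and $b$ is finite, which may be unacceptable in practice. No other rule has exactly the same choice probabilities at all means in $\R^n$, because the normal location family is complete. However, minimax optimality requires matching them only to first order at one value of the index. Elsewhere there is slack.

\begin{theorem}[Nonrandomized Minimax Regret Rules]\label{thm:pure}
Suppose that Assumption \ref{as} holds and $\cR(\Theta)<\infty$.
\begin{enumerate}
\item If $\delta_{w,b}$ is minimax regret and $w\ne0$, then $\one\{w'Y\in A\}$ is minimax regret for some finite union of intervals $A$. In particular, a nonrandomized minimax regret rule exists whenever no constant rule is minimax regret.
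\item In the setting of Section \ref{sec:relation} with $\omega'(0)>0$ and $s^*>1$, some rule $\one\{(w^*)'Y\in A\}$ is minimax regret, where $A$ is a union of at most $Cs^*$ intervals and $C$ is a universal constant.
\item The order in (ii) is sharp. Let $n=1$, $\Theta=\{(\mu,\tau):|\tau-\mu|\le k\}$, $m(\theta)=\mu$, and $L(\theta)=\tau$, with $s^*=2\phi(0)k>1$. If $\one\{Y\in A\}$ is minimax regret, then $A$ is not a union of fewer than $k/8$ intervals.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:pure}.
\end{proof}

The exception in part (i) cannot be dropped. Let $\theta=(\mu,\tau)\in\R^n\times[-1,1]$, $m(\theta)=\mu$, and $L(\theta)=\tau$. A minimax regret rule must satisfy $\E_\theta[\delta(Y)]=1/2$ for every $\mu$, so $\delta=1/2$ by completeness.

The theorem shows that a ban on randomization is costless in terms of maximum regret. What is lost is monotonicity: by part (iii), the decision may have to reverse many times as the evidence grows more favorable.

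\section{Nonlinear Regret}

Now interpret $\delta(Y)$ as the fraction of the population assigned to policy 1. For $\alpha>1$, consider the risk
\[
R_\alpha(\delta,\theta)=\ell_1(\theta)\,\E_\theta[(1-\delta(Y))^\alpha]+\ell_0(\theta)\,\E_\theta[\delta(Y)^\alpha].
\]
With $\ell_1=\max\{L,0\}^\alpha$ and $\ell_0=\max\{-L,0\}^\alpha$, this is the $\alpha$th moment of realized regret. The case $\alpha=2$ is mean square regret.

Let $\Lambda(t)=1/(1+e^{-t})$. Let $B(\pi,\theta_0,\theta_1)$ be the Bayes risk of the prior with mass $\pi\in(0,1)$ on $\theta_1\in\Theta_1$ and mass $1-\pi$ on $\theta_0\in\Theta_0$. Pointwise minimization shows that its unique Bayes rule is
\begin{equation}\label{eq:logit}
\delta(Y)=\Lambda\!\left(\frac1{\alpha-1}\left[(\mu_1-\mu_0)'\Big(Y-\frac{\mu_0+\mu_1}2\Big)+\log\frac{\pi u}{(1-\pi)v}\right]\right).
\end{equation}

\begin{theorem}[Minimax Rules under Powers of Regret]\label{thm:power}
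Suppose that Assumption \ref{as} holds and $\alpha>1$. Then $B$ is log-concave, and
\[
\inf_\delta\sup_{\theta\in\Theta}R_\alpha(\delta,\theta)=\sup_{\pi,\theta_0,\theta_1}B(\pi,\theta_0,\theta_1).
\]
Some rule $\Lambda(w'Y+b)$ with $w\in\R^n$ and $b\in[-\infty,\infty]$ is minimax. If the supremum on the right is attained at $(\pi,\theta_0,\theta_1)$, then \eqref{eq:logit} is the unique minimax rule.
\end{theorem}

\begin{proof}
See Appendix \ref{app:power}.
\end{proof}

Under centrosymmetry, log-concavity allows one to take $\pi=1/2$ and $\theta_0=-\theta_1$. The mean square regret rule is then $\Lambda(2\,m(\theta_1)'Y)$, the multivariate form of the rule in Kitagawa, Lee, and Qiu (2023).

\section{Three Policies}

Theorem \ref{thm:main} suggests that, with a fixed number of policies, a fixed number of support points and linear indices might suffice. This is false. Suppose there are three policies with welfare vector $W(\theta)=(W_0(\theta),W_1(\theta),W_2(\theta))'$. A rule now maps $Y$ to a probability vector, and its regret is $\max_aW_a(\theta)-W(\theta)'\E_\theta[\delta(Y)]$. A prior is \emph{least favorable} if its Bayes risk equals the minimax risk.

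\begin{theorem}[No Dimension Reduction with Three Policies]\label{thm:three}
For every $n\ge3$, there is a three-policy problem with $Y\in\R^n$, linear $m$ and $W$, and a centrosymmetric polytope $\Theta$, such that:
\begin{enumerate}
\item the minimax regret rule is unique and is not a function of any $n-1$ linear statistics of $Y$;
\item a least favorable prior exists, and every least favorable prior has exactly $n+1$ support points.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:three}.
\end{proof}

In the construction, policy 2 is best at many parameter values, and among these the sample is misleading about how policies 0 and 1 compare. This makes regret larger at the vertices of a face of $\Theta$ than anywhere between them, so Nature uses every vertex. With two policies, there is only one wrong action, and this effect cannot arise.

\section{Conclusion}

For binary choice with a Gaussian sample, convexity of the parameter space is enough to reduce the minimax regret problem to two points and one linear index. The reduction holds for asymmetric losses and for powers of regret. Under expected regret, it can be combined with a nonrandomized decision whenever the data have value.

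The exact results rely on normality and a known variance, and I do not relax these assumptions. Nor do I solve the problem with three or more policies. Theorem \ref{thm:three} shows that a solution of the present form would require further restrictions on welfare.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Throughout the appendices, let $\psi(t)=-\log\Phi(-t)$. I use the standard facts that $\psi''>0$ and that $\psi$ and $\psi'$ are increasing bijections from $\R$ onto $(0,\infty)$. Note that $\lambda_1(z)=\psi'(z)$ and $\lambda_0(z)=\psi'(-z)$. With $t(\theta)=w'm(\theta)+b$,
\begin{equation}\label{eq:risk}
R(\delta_{w,b},\theta)=\ell_1(\theta)\Phi(-t(\theta))+\ell_0(\theta)\Phi(t(\theta)).
\end{equation}

\paragraph{Proof of Statement (i).}
Lemma \ref{lem:two} gives $\cR(\Theta)\ge\rho^*$. If $\rho^*=\infty$, there is nothing more to prove, so let $r=\rho^*<\infty$. I construct a rule $\delta_{w,b}$ with maximum regret at most $r$.

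Let $\Theta_a^r=\{\theta\in\Theta:\ell_a(\theta)>r\}$, which is convex. If $\Theta_1^r$ is empty, take $b=-\infty$. If $\Theta_0^r$ is empty, take $b=\infty$. Otherwise, define
\[
h_a(\theta)=\psi^{-1}(\log\ell_a(\theta)-\log r),\qquad\theta\in\Theta_a^r,
\]
so that $\ell_a(\theta)\Phi(-h_a(\theta))=r$. Each $h_a$ is concave, since $\psi^{-1}$ is increasing and concave. By \eqref{eq:risk}, it suffices to find $\|w\|\le1$ and $b\in\R$ such that
\begin{equation}\label{eq:sandwich}
w'm(\theta)+b\ge h_1(\theta)\ \text{ on }\Theta_1^r,\qquad w'm(\theta)+b\le-h_0(\theta)\ \text{ on }\Theta_0^r.
\end{equation}

Take $\theta_a\in\Theta_a^r$, and let $(z_0,z_1)$ solve \eqref{eq:z}. Since $\ell_a(\theta_a)\Phi(-z_a)=\rho(\theta_0,\theta_1)\le r$, we have $h_a(\theta_a)\le z_a$. Hence
\[
h_0(\theta_0)+h_1(\theta_1)\le\|m(\theta_1)-m(\theta_0)\|.
\]
The nonempty convex set
\[
S=\{(m(\theta_1)-m(\theta_0),s):\theta_a\in\Theta_a^r,\ s\le h_0(\theta_0)+h_1(\theta_1)\}\subset\R^{n+1}
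\]
is therefore disjoint from the open convex cone $K=\{(x,s):s>\|x\|\}$. By the separating hyperplane theorem, there are $(g,\beta)\ne0$ and $c\in\R$ such that $g'x+\beta s\le c$ on $S$ and $g'x+\beta s\ge c$ on $K$. Because $K$ is a cone, $c\le0$ and $g'x+\beta s\ge0$ on $K$. It follows that $\beta\ge\|g\|$, and so $\beta>0$. Put $w=-g/\beta$. Then $\|w\|\le1$ and $s\le w'x$ on $S$; that is,
\[
h_1(\theta_1)-w'm(\theta_1)\le-h_0(\theta_0)-w'm(\theta_0)\quad\text{for all }\theta_0\in\Theta_0^r,\ \theta_1\in\Theta_1^r.
\]
Any $b$ between the supremum of the left side and the infimum of the right side satisfies \eqref{eq:sandwich}. \qed

\paragraph{Proof of Statement (ii).}
By (i), a minimax regret rule exists, and every such rule is minimax regret for $\{\theta_0,\theta_1\}$. Now apply Lemma \ref{lem:two}. \qed

\paragraph{Proof of Statement (iii).}
Let $r=uv/(u+v)=u\Phi(-z)=v\Phi(z)$. By (i), the pair is hardest if and only if some $\delta_{w,b}$ has maximum regret at most $r$. By Lemma \ref{lem:two}, any such rule has $b=z-w'\mu^*$. Fix this $b$, and let $x=w'(m(\theta)-\mu^*)$. Regret is at most $r$ on $\Theta_1$ if and only if
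\begin{equation}\label{eq:iii}
\log\ell_1(\theta)-\log u\le\psi(z+x)-\psi(z)\quad\text{for all }\theta\in\Theta_1.
\end{equation}
The first inequality in \eqref{eq:super} implies \eqref{eq:iii}, since $\psi$ is convex. Conversely, apply \eqref{eq:iii} at $\theta_1+s(\theta-\theta_1)$ for $s\in(0,1)$. By log-concavity,
\[
s(\log\ell_1(\theta)-\log u)\le\psi(z+sx)-\psi(z).
\]
Dividing by $s$ and letting $s\downarrow0$ gives the first inequality in \eqref{eq:super}. The argument on $\Theta_0$ is symmetric.

Under welfare regret, \eqref{eq:linear} implies \eqref{eq:super} because $1+t\le e^t$. Conversely, \eqref{eq:super} at $\theta_1+s(\theta-\theta_1)$ gives $u+s(L(\theta)-u)\le ue^{s\lambda_1(z)x}$. Letting $s\downarrow0$ yields the upper bound in \eqref{eq:linear}. The lower bound is symmetric. \qed

\section{Proof of Theorem \ref{thm:pure}}\label{app:pure}

\subsection{Auxiliary Lemmas}

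\begin{lemma}\label{lem:tangent}
Let $t:\Theta\to\R$ be affine, let $\ell$ be log-concave on $\Theta$, and let $r>0$. If $\ell(\theta)\Phi(-t(\theta))\le r$ on $\Theta$ and $\sup\ell>r$, then there is $t_1\in\R$ such that
\[
\ell(\theta)\le r\exp\{\psi(t_1)+\psi'(t_1)(t(\theta)-t_1)\}\quad\text{for all }\theta\in\Theta.
\]
\end{lemma}

\begin{proof}
The convex set $\{(t(\theta),s):\ell(\theta)>0,\ s\le\log(\ell(\theta)/r)\}$ is disjoint from the open convex set $\{(t,s):s>\psi(t)\}$. A separating line is not vertical, because the second set projects onto $\R$. Thus there are $c$ and $\lambda$ with $\log(\ell(\theta)/r)\le c+\lambda t(\theta)$ on $\Theta$ and $c+\lambda t\le\psi(t)$ on $\R$. Since $\psi(t)\to0$ as $t\to-\infty$, we have $\lambda\ge0$. If $\lambda=0$, then $c\le0$, which contradicts $\sup\ell>r$. Hence $\lambda=\psi'(t_1)$ for some $t_1$, and $c\le\psi(t_1)-\lambda t_1$.
\end{proof}

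\begin{lemma}\label{lem:envelope}
Let $r=\cR(\Theta)<\infty$. Suppose that $\sup\ell_a>r$ for $a=0,1$ and that $\delta_{w,b}$ is minimax regret with $\|w\|<1$. Then there is $z\in\R$ such that, with $x(\theta)=w'm(\theta)+b-z$,
\begin{equation}\label{eq:envelope}
\ell_1(\theta)\le\frac{r\,e^{\lambda_1(z)x(\theta)}}{\Phi(-z)},\qquad
\ell_0(\theta)\le\frac{r\,e^{-\lambda_0(z)x(\theta)}}{\Phi(z)}\quad\text{for all }\theta\in\Theta.
\end{equation}
\end{lemma}

\begin{proof}
The hypotheses force $b$ to be finite. Let $t(\theta)=w'm(\theta)+b$. Apply Lemma \ref{lem:tangent} to $(\ell_1,t)$ and to $(\ell_0,-t)$, and call the resulting points $t_1$ and $-t_0$. If $t_0=t_1$, then \eqref{eq:envelope} holds with $z=t_1$.

Suppose instead that $t_0\ne t_1$, and let $\bar t=(t_0+t_1)/2$. For small $|\epsilon|$, the index $t+\epsilon(t-\bar t)$ defines another rule of the form $\delta_{\tilde w,\tilde b}$, since $\|w\|<1$. Its regret on $\Theta_a$ is at most $re^{F_a(\epsilon)}$, where
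\begin{align*}
F_1(\epsilon)&=\sup_{t\in\R}\{\psi(t_1)+\psi'(t_1)(t-t_1)-\psi(t+\epsilon(t-\bar t))\},\\
F_0(\epsilon)&=\sup_{t\in\R}\{\psi(-t_0)-\psi'(-t_0)(t-t_0)-\psi(-t-\epsilon(t-\bar t))\}.
\end{align*}
Each supremum has a unique maximizer, which is smooth in $\epsilon$ and equals $t_a$ at $\epsilon=0$. Therefore $F_a(0)=0$, and
\[
F_1'(0)=\psi'(t_1)(t_0-t_1)/2,\qquad F_0'(0)=\psi'(-t_0)(t_0-t_1)/2.
\]
These derivatives are nonzero and have the same sign. Some $\epsilon$ thus makes both $F_a(\epsilon)$ negative, which contradicts $r=\cR(\Theta)$.
\end{proof}

The next lemma uses the generalized Neyman--Pearson lemma (Lehmann and Romano, 2005, Theorem 3.6.1) in the following form. Let $f_0,\dots,f_p$ be integrable on an interval $I$, and let $M$ be the set of vectors $(\int_Igf_i)_{i=1}^p$ generated by measurable $g:I\to[0,1]$. Then every interior point of $M$ is generated by some $g$ that, for suitable constants $c_i$, equals one where $f_0>\sum_{i\ge1}c_if_i$ and zero where $f_0<\sum_{i\ge1}c_if_i$.

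\begin{lemma}\label{lem:approx}
Let $z\in\R$ and $\eta,\lambda>0$, and let $Z\sim\mathcal N(0,1)$. There is a constant $C=C(z,\eta,\lambda)$ such that, for every $\kappa\in(0,1)$, some union $A$ of at most $C/\kappa$ intervals satisfies
\[
|\mathbb P(x+\kappa Z\in A)-\Phi(z+x)|\le\eta x^2e^{-\lambda|x|}\quad\text{for all }x\in\R.
\]
\end{lemma}

\begin{proof}
Let $\phi_\kappa(y)=\phi(y/\kappa)/\kappa$ and $\delta(y)=\Phi((z+y)/\sqrt{1-\kappa^2})$, so that $\int\delta(y)\phi_\kappa(y-x)\,dy=\Phi(z+x)$. For an interval $I$, define
\[
D_I(x)=\int_I(\one_A-\delta)(y)\,\phi_\kappa(y-x)\,dy.
\]
Let $K\ge2$ be a constant chosen below, and set $J=\lceil K/\kappa\rceil$ and $K'=J\kappa\in[K,K+1]$. I construct $A$ separately on $(-\infty,-K')$, $[-K',K')$, and $[K',\infty)$, so that each piece $I$ satisfies
\begin{equation}\label{eq:goal}
|D_I(x)|\le(\eta/3)\,x^2e^{-\lambda|x|}\quad\text{for all }x.
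\end{equation}
On each piece, $\one_A-\delta$ will be orthogonal to $\phi_\kappa(y)$ and $y\phi_\kappa(y)$, which gives $D_I(0)=D_I'(0)=0$.

\emph{Step 1: The tails.} Let $I=[K',\infty)$; the left tail is symmetric. Let $\nu$ be the measure on $I$ with density $\phi_\kappa$. Slide an interval of $\nu$-measure $\int(1-\delta)\,d\nu$ from the left end of $I$ to the right end. Its first moment moves continuously from the smallest to the largest value possible for a $[0,1]$-valued function with that integral. Since $0<\delta<1$, some bounded interval $H$ has the same integral and first moment as $1-\delta$. Set $A\cap I=I\setminus H$.

The function $y\mapsto\phi_\kappa(y-x)/\phi_\kappa(y)$ is convex. After subtracting its chord through the endpoints of $H$, it is nonpositive on $H$ and nonnegative off $H$. The same is true of $1-\delta-\one_H$, which is $\nu$-orthogonal to affine functions. Hence $D_I(x)\ge0$, and
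\[
0\le D_I(x)\le\int_I(1-\delta(y))\phi_\kappa(y-x)\,dy\le\min\{\Phi(-z-x),\ \Phi((x-K')/\kappa)\}.
\]
For $x\ge K/2$, use the first term in the minimum. For $x\le K/2$, the second term is at most $\Phi(x-K)$, and $|x|\le K-x$. In both cases $e^{\lambda|x|}D_I(x)\to0$ as $K\to\infty$, uniformly in $x$ and $\kappa$. This gives \eqref{eq:goal} for $|x|\ge1$ when $K$ is large. For $|x|\le1$, we have $K'-x\ge1>\kappa$, so
\[
|D_I''(x)|\le\int_I|\phi_\kappa''(y-x)|\,dy=|\phi_\kappa'(K'-x)|\le(K-1)^{-2}\sup_{t>0}t^3\phi(t).
\]
Taylor's theorem then gives \eqref{eq:goal} for $|x|\le1$ when $K$ is large. Fix such a $K$, which does not depend on $\kappa$.

\emph{Step 2: Matching moments in the middle.} Split $I=[-K',K')$ into cells $I_j=[j\kappa,(j+1)\kappa)$ for $-J\le j<J$. Let $\epsilon\in(0,1)$ be a constant chosen below, and let $k_j$ be the least positive integer such that
\[
2^{-k_j}\le\epsilon\kappa^2(1+|j|)^2.
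\]
On $I_j$, consider the linearly independent functions $1,y,\dots,y^{k_j-1},\phi_\kappa(y),y\phi_\kappa(y)$. Since $\delta$ is bounded away from $0$ and $1$ on $I_j$, its vector of integrals against these functions is an interior point of $M$. Apply the generalized Neyman--Pearson lemma with $f_0(y)=y^{k_j}$. It yields a function $Q(y)+(c+c'y)\phi_\kappa(y)$, where $Q$ is a polynomial of degree $k_j$. This function has at most $2k_j+3$ zeros. Indeed, either $c=c'=0$, or its $(k_j+1)$th derivative is $\phi_\kappa$ times a nonzero polynomial of degree at most $k_j+2$, and Rolle's theorem applies.

Let $A\cap I_j$ be the subset of $I_j$ on which this function is positive. It is a union of at most $2k_j+4$ intervals, and $\one_A-\delta$ is orthogonal on $I_j$ to all the listed functions.

\emph{Step 3: The error in the middle.} There is an absolute constant $C_0$ such that $|\phi(t+\zeta)|$ and $|\phi''(t+\zeta)|$ are at most $C_0e^{-t^2/4}$ for all real $t$ and complex $|\zeta|\le2$. By Cauchy's estimates, on $[t,t+1]$ each of $\phi$ and $\phi''$ differs from its Taylor polynomial of degree $k-1$ at $t$ by at most $2C_02^{-k}e^{-t^2/4}$. Take $t=j-x/\kappa$, and use the orthogonality from Step 2, to obtain
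\[
\max\{|D_{I_j}(x)|,\ \kappa^2|D_{I_j}''(x)|\}\le2C_0\,\epsilon\kappa^2(1+|j|)^2e^{-(j-x/\kappa)^2/4}.
\]
Summing over $j$ gives, for an absolute constant $C_1$,
\[
|D_I(x)|\le C_1\epsilon(\kappa^2+x^2),\qquad|D_I''(x)|\le C_1\epsilon(1+x^2/\kappa^2).
\]
Use the first bound for $|x|\ge\kappa$, and the second with Taylor's theorem for $|x|\le\kappa$. This yields $|D_I(x)|\le2C_1\epsilon x^2$ for all $x$.

We also have $|D_I(x)|\le\Phi(K+1-|x|)$ for $|x|\ge K+1$. Hence \eqref{eq:goal} holds for $|x|\ge K''$, where $K''$ depends on neither $\kappa$ nor $\epsilon$. Choose $\epsilon$ so that $2C_1\epsilon\le(\eta/3)e^{-\lambda K''}$. Then \eqref{eq:goal} holds for all $x$.

\emph{Step 4: Counting intervals.} Write $\log_2^+=\max\{\log_2,0\}$. We have
\[
k_j\le1+\log_2(1/\epsilon)+2\log_2^+\frac1{\kappa(1+|j|)},\qquad
\sum_{i\ge1}\log_2^+\frac1{\kappa i}\le\int_0^{1/\kappa}\log_2\frac1{\kappa s}\,ds=\frac1{\kappa\log2}.
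\]
There are $2J\le2(K+1)/\kappa$ cells, so $\sum_j(2k_j+4)=O(1/\kappa)$. The tails add at most four intervals.
\end{proof}

\subsection{Proof of the Theorem}

\paragraph{Proof of Statement (i).}
Let $r=\cR(\Theta)$ and $\kappa=\|w\|>0$. If $\kappa=1$, the rule $\delta_{w,b}$ already has the required form. If $\sup\ell_a\le r$ for some $a$, the empty set or $\R$ will do. Otherwise, Lemma \ref{lem:envelope} gives \eqref{eq:envelope}.

Write $\lambda_a=\lambda_a(z)$. By strict convexity of $\psi$, there is $c>0$ with $\psi(z+x)-\psi(z)-\lambda_1x\ge c\min\{x^2,1\}$ for all $x$. Also, $\min\{x^2,1\}\ge x^2e^{-|x|}$. The same reasoning applies at $-z$. Thus, for $\lambda=\max\{\lambda_0,\lambda_1\}+1$ and some $\eta>0$ that depends only on $z$,
\begin{align*}
\Phi(-z-x)+\eta x^2e^{-\lambda|x|}&\le\Phi(-z)e^{-\lambda_1x},\\
\Phi(z+x)+\eta x^2e^{-\lambda|x|}&\le\Phi(z)e^{\lambda_0x}.
\end{align*}
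Take $A$ from Lemma \ref{lem:approx}. Since $w'Y+b-z\sim\mathcal N(x(\theta),\kappa^2)$, these inequalities and \eqref{eq:envelope} show that $\one\{w'Y+b-z\in A\}$ has regret at most $r$ on $\Theta$. The last claim in (i) follows from Theorem \ref{thm:main}(i), because $\delta_{0,b}$ is constant. \qed

\paragraph{Proof of Statement (ii).}
By \eqref{eq:yata}, centrosymmetry, and $1+t\le e^t$, the bounds \eqref{eq:envelope} hold with $r=\omega(0)/2$, $z=b=0$, and $w=w^*/s^*$. The construction above then gives a rule with at most $Cs^*$ intervals and maximum regret at most $\omega(0)/2$. The constant is universal because $z=0$. The pairs $(-\theta,\theta)$ with $m(\theta)=0$ show that $\cR(\Theta)\ge\omega(0)/2$. \qed

\paragraph{Proof of Statement (iii).}
Here $\omega(\epsilon)=k+\epsilon$, so $\cR(\Theta)=k/2$ by the proof of (ii). Let $|\mu|\le k/4$. Bounding regret at $\tau=\mu+k$ and $\tau=\mu-k$ gives $1/3\le\mathbb P(\mu+Z\in A)\le2/3$. Since $\mathbb P(|Z|<1)>2/3$, the function $\one_A$ is not constant on $(\mu-1,\mu+1)$. There are at least $k/4$ disjoint intervals of this form. So $A$ has at least $k/4$ boundary points, while each interval contributes at most two. \qed

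\section{Proof of Theorem \ref{thm:power}}\label{app:power}

I use Pr\'ekopa's (1973) theorem: if $g(x,y)$ is log-concave on a Euclidean space, then $\int g(x,y)\,dy$ is log-concave in $x$. Let $\beta=1/(\alpha-1)$, let $\phi_n$ be the $\mathcal N(0,I_n)$ density, and define
\[
F(x_1,x_0)=\min_{0\le a\le1}\{x_1(1-a)^\alpha+x_0a^\alpha\}=(x_1^{-\beta}+x_0^{-\beta})^{-1/\beta}.
\]
For $\xi_a=(\mu_a,s_a)\in\R^{n+1}$, let
\[
\tilde B(\pi,\xi_0,\xi_1)=\int F\big(\pi e^{s_1}\phi_n(y-\mu_1),\ (1-\pi)e^{s_0}\phi_n(y-\mu_0)\big)\,dy.
\]
Then $B$ is $\tilde B$ evaluated at $\xi_a=(m(\theta_a),\log\ell_a(\theta_a))$. The function $\log F(e^{t_1},e^{t_0})$ is concave and increasing in $(t_1,t_0)$. The integrand defining $B$ is therefore log-concave in $(\pi,\theta_0,\theta_1,y)$, and Pr\'ekopa's theorem, applied along segments, shows that $B$ is log-concave. The partial derivatives of $F$ lie in $[0,1]$, so $\tilde B$ is continuously differentiable for $\pi\in(0,1)$.

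Let $r=\sup B$. The minimax risk is at least $r$, so assume $r<\infty$.

\emph{Step 1: Finite subsets.} Take nonempty finite subsets of $\Theta_0$ and $\Theta_1$. Let $N_a$ be the convex hull of the points $(m(\theta),\log\ell_a(\theta))$ for $\theta$ in the subset of $\Theta_a$. By log-concavity, every $(\mu,s)\in N_a$ has some $\theta\in\Theta_a$ with $m(\theta)=\mu$ and $\log\ell_a(\theta)\ge s$. Hence $\tilde B\le r$ on $(0,1)\times N_0\times N_1$. Since $\tilde B$ is positive and vanishes uniformly as $\pi$ tends to $0$ or $1$, it has a maximizer $(\pi^*,\xi_0^*,\xi_1^*)$ on this set. Let $\delta$ be the corresponding Bayes rule \eqref{eq:logit}, and define
\[
G_1(\mu,s)=e^s\!\int(1-\delta(y))^\alpha\phi_n(y-\mu)\,dy,\qquad G_0(\mu,s)=e^s\!\int\delta(y)^\alpha\phi_n(y-\mu)\,dy.
\]
We have $\tilde B(\pi,\xi_0,\xi_1)\le\pi G_1(\xi_1)+(1-\pi)G_0(\xi_0)$ everywhere, with equality at $(\pi^*,\xi_0^*,\xi_1^*)$. The two sides thus have the same gradient at that point. The first-order conditions give
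\[
G_1(\xi_1^*)=G_0(\xi_0^*)\le r,\qquad\nabla G_a(\xi_a^*)'(\xi-\xi_a^*)\le0\ \text{ for all }\xi\in N_a.
\]
Both $\delta$ and $1-\delta$ are log-concave, so each $G_a$ is log-concave by Pr\'ekopa's theorem. Therefore $\xi_a^*$ maximizes $G_a$ over $N_a$, and $\delta$ has risk at most $r$ on the two finite subsets.

\emph{Step 2: Passing to the limit.} For each $a$, choose a countable dense subset of $\{(m(\theta),\ell_a(\theta)):\theta\in\Theta_a\}\subset\R^{n+1}$. Apply Step 1 to increasing finite subsets that exhaust them, to obtain rules $\Lambda(w_k'y+b_k)$. Along a subsequence, either $(w_k,b_k)$ converges, or its norm diverges and its direction converges. The rules then converge almost everywhere to one of three kinds of limit: a logistic rule, the constant $0$ or $1$, or $\one\{w'y+b\ge0\}$ with $\|w\|=1$ and $b\in\R$. By dominated convergence and the continuity of risk in the mean and the loss, the limit has risk at most $r$ on $\Theta$. So the minimax risk is $r$, and the limit is minimax.

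\emph{Step 3: Excluding threshold rules.} Suppose that the limit is of the third kind and that neither constant $0$ nor $1$ is minimax, so that $\sup\ell_a>r$ for both $a$. Let $t=w'm(\theta)+b$. Then $\ell_1\Phi(-t)\le r$, and Lemma \ref{lem:tangent} gives $\ell_1\le Ce^{\lambda t}$ for some $C,\lambda>0$.

For $\epsilon\in(0,1)$, let $\delta_\epsilon(y)$ be $1/2+(w'y+b)/(2\epsilon)$, truncated to $[0,1]$. Its risk on $\Theta_1$ is at most $Ce^{\lambda t}\Phi(1-t)$, which is below $r/2$ for $t$ outside a compact interval. Uniformly on that interval,
\[
\E_\theta[(1-\delta_\epsilon(Y))^\alpha]=\Phi(-t)-\frac{\alpha-1}{\alpha+1}\,\epsilon\,\phi(t)+O(\epsilon^2).
\]
The same argument applies on $\Theta_0$. So $\delta_\epsilon$ has maximum risk below $r$ for small $\epsilon$, a contradiction.

Finally, if $B$ attains $r$, every minimax rule is Bayes for the maximizing prior and hence equals \eqref{eq:logit}. \qed

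\section{Proof of Theorem \ref{thm:three}}\label{app:three}

\emph{Step 1: Construction.} Choose distinct $s_2,\dots,s_n\in[-1/4,1/4]$ that sum to zero. Define vectors in $\R^3$, with coordinates indexed by $a=0,1,2$:
\[
V^0=(1,-\tfrac12,-\tfrac12)',\qquad V^1=(-\tfrac12,1,-\tfrac12)',\qquad V^j=(-\tfrac12+s_j,-\tfrac12-s_j,1)'\quad(j\ge2).
\]
Let $q_0=q_1=1$ and $q_j=1/(n-1)$ for $j\ge2$. The coordinates of each $V^j$ sum to zero, and $\sum_jq_jV^j=0$.

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and set
\[
g_0=(\sqrt3e_1-e_2)/2,\qquad g_1=(-\sqrt3e_1-e_2)/2,\qquad g_2=e_2.
\]
Put $\nu_2=-s_2e_1$ and $\nu_j=-s_je_1+e_j$ for $j\ge3$. Choose $\nu_0,\nu_1\in\R^n$ so that
\begin{equation}\label{eq:balance}
\sum_{j=0}^nq_jV_a^j\nu_j=g_a\qquad(a=0,1,2).
\end{equation}
The equations for $a=0,1$ form a nonsingular system in $(\nu_0,\nu_1)$, and they imply the third. The coefficients in \eqref{eq:balance} sum to zero, so the differences of the $\nu_j$ span a space containing $e_1$ and $e_2$. This space then contains every $e_j$. Thus $\nu_0,\dots,\nu_n$ are affinely independent.

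For $\epsilon>0$, let $\delta^\epsilon$ choose the policy $a$ that maximizes
\[
S_a(y)=\sum_jq_jV_a^j\exp(\epsilon\nu_j'y-\epsilon^2\|\nu_j\|^2/2).
\]
Ties have measure zero, because a nontrivial combination of distinct exponentials is a nonzero analytic function. Let $p(\mu)\in\R^3$ be the vector of choice probabilities of $\delta^\epsilon$ when the mean is $\mu$. Its first and second derivatives are bounded uniformly in $\mu$ and $\epsilon$.

As $\epsilon\downarrow0$, we have $S_a(y)/\epsilon\to g_a'y$ by \eqref{eq:balance}. The limiting rule splits the plane of $e_1$ and $e_2$ into three equal sectors. By dominated convergence and symmetry, uniformly over $\|\mu\|=O(\epsilon)$,
\begin{equation}\label{eq:limit}
p_a(\mu)\to1/3,\qquad\nabla p_a(\mu)\to c\,g_a,
\end{equation}
where $c>0$ is a constant. Let $r_j=1-(V^j)'p(\epsilon\nu_j)$, which tends to one. Define
\[
W^j=V^j/r_j,\qquad\theta_j=(\epsilon\nu_j,W^j),\qquad\Theta=\operatorname{conv}\{\pm\theta_0,\dots,\pm\theta_n\}\subset\R^n\times\R^3.
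\]
The maps $m$ and $W$ are the two coordinate projections. By construction, $\delta^\epsilon$ has regret one at each $\theta_j$.

\emph{Step 2: For small $\epsilon$, regret is below one at all other points.} The regret at $\theta=(\mu,W)$ is $\max_aR_a(\theta)$, where $R_a(\theta)=W_a-W'p(\mu)$. Let $T_0=\{\theta_0\}$, $T_1=\{\theta_1\}$, and $T_2=\{\theta_2,\dots,\theta_n\}$, so that $R_a=1$ on $T_a$.

First, take $\theta=\sum_{j\ge2}t_j\theta_j$ in the convex hull of $T_2$, and let $\bar\nu=\sum_{j\ge2}t_j\nu_j$. Let $Dp$ be the Jacobian of $p$. Since $\sum_jt_j\|\nu_j-\bar\nu\|^2=\sum_{i<j}t_it_j\|\nu_i-\nu_j\|^2$, Taylor's theorem gives
\begin{align*}
R_2(\theta)-1&=\sum_jt_j(W^j)'[p(\epsilon\nu_j)-p(\epsilon\bar\nu)]\\
&=\epsilon\sum_{i<j}t_it_j\big[(W^i-W^j)'Dp(\epsilon\bar\nu)(\nu_i-\nu_j)+O(\epsilon)\big].
\end{align*}
By \eqref{eq:limit}, the bracket converges, uniformly in the weights, to
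\[
c(s_i-s_j)(g_0-g_1)'(\nu_i-\nu_j)=-\sqrt3\,c\,(s_i-s_j)^2<0.
\]
So, for small $\epsilon$ and each $a$, we have $R_a\le1$ on the convex hull of $T_a$, with equality only on $T_a$.

Next, fix $a$ and write any $\theta\in\Theta$ as $(1-\tau)\hat\theta+\tau\tilde\theta$, where $\hat\theta$ is in the convex hull of $T_a$ and $\tilde\theta$ is in the convex hull of the remaining points $\pm\theta_j$. At each of the remaining points, $W_a\le3/4+o(1)$. Moreover, $W(\tilde\theta)'p(m(\theta))=o(1)$ by \eqref{eq:limit}, and $\|m(\theta)-m(\hat\theta)\|=O(\epsilon\tau)$. Therefore, uniformly over $\Theta$,
\[
R_a(\theta)\le(1-\tau)R_a(\hat\theta)+\tau(3/4+o(1)).
\]
For small $\epsilon$, this is below one unless $\theta\in T_a$. Fix such an $\epsilon$, small enough that $p_0(0)>0$ as well.

\emph{Step 3: Statement (i).} Consider the prior with mass proportional to $q_jr_j$ on $\theta_j$. The posterior expected welfare of policy $a$ is $S_a(y)$ times a positive factor common to all $a$. So $\delta^\epsilon$ is the unique Bayes rule, and its Bayes risk is one. By Step 2, this prior is least favorable and $\delta^\epsilon$ is the unique minimax regret rule.

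Suppose that $\delta^\epsilon$ were a function of $n-1$ linear statistics. Then there would be $e\ne0$ with $p(se)=p(0)$ for all $s\in\R$. The numbers $\nu_j'e$ are not all equal, so after changing the sign of $e$ if necessary, $\nu_j'e>\nu_0'e$ for some $j$. The only positive coefficient in $S_0$ is the one for $j=0$. Hence, for each $y$, we have $S_0(y+se)<0$ for all large $s$. Since $S_0+S_1+S_2=0$, policy 0 is then not chosen. Thus $p_0(se)\to0$, which contradicts $p_0(0)>0$.

\emph{Step 4: Statement (ii).} The rule $\delta^\epsilon$ is Bayes for every least favorable prior, and by Step 2 such a prior is supported in $\{\theta_0,\dots,\theta_n\}$. It has at least two support points, since a point mass has Bayes risk zero. Any two policies have equal welfare at no more than one $\theta_j$. So ties in posterior expected welfare have measure zero, and the Bayes rule is unique. That rule depends on $Y$ only through $(\nu_i-\nu_j)'Y$ for $\theta_i,\theta_j$ in the support. If some $\theta_j$ were omitted, it would be a function of $n-1$ linear statistics, which contradicts Step 3. \qed

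\begin{thebibliography}{99}

\bibitem{bur} Burnashev, M. V. (1979). On the minimax detection of an inaccurately known signal in a white Gaussian noise background. \emph{Theory of Probability and Its Applications}, 24, 107--119.

\bibitem{don} Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Annals of Statistics}, 22, 238--270.

\bibitem{dww} Dvoretzky, A., A. Wald, and J. Wolfowitz (1951). Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. \emph{Annals of Mathematical Statistics}, 22, 1--21.

\bibitem{gjn} Goldenshluger, A., A. Juditsky, and A. Nemirovski (2015). Hypothesis testing by convex optimization. \emph{Electronic Journal of Statistics}, 9, 1645--1712.

\bibitem{ik} Ishihara, T., and T. Kitagawa (2021). Evidence aggregation for treatment choice. arXiv:2108.06473.

\bibitem{klq1} Kitagawa, T., S. Lee, and C. Qiu (2022). Treatment choice with nonlinear regret. arXiv:2205.08586.

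\bibitem{klq2} Kitagawa, T., S. Lee, and C. Qiu (2023). Treatment choice, mean square regret and partial identification. arXiv:2310.06242.

\bibitem{lr} Lehmann, E. L., and J. P. Romano (2005). \emph{Testing Statistical Hypotheses}, 3rd ed. Springer.

\bibitem{m04} Manski, C. F. (2004). Statistical treatment rules for heterogeneous populations. \emph{Econometrica}, 72, 1221--1246.

\bibitem{m07} Manski, C. F. (2007). Minimax-regret treatment choice with missing outcome data. \emph{Journal of Econometrics}, 139, 105--115.

\bibitem{mqsa} Montiel Olea, J. L., C. Qiu, and J. Stoye (2026a). Decision theory for treatment choice problems with partial identification. \emph{Review of Economic Studies}; arXiv:2312.17623.

\bibitem{mqsb} Montiel Olea, J. L., C. Qiu, and J. Stoye (2026b). Local asymptotics for treatment choice with partial identification. arXiv:2608.09027.

\bibitem{pre} Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum}, 34, 335--343.

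\bibitem{qs} Qiu, C., and J. Stoye (2026). Statistical decisions and partial identification: With application to boundary discontinuity design. arXiv:2601.17648.

\bibitem{sto} Stoye, J. (2012). Minimax regret treatment choice with covariates or with limited validity of experiments. \emph{Journal of Econometrics}, 166, 138--156.

\bibitem{tet} Tetenov, A. (2012). Statistical treatment choice based on asymmetric minimax regret criteria. \emph{Journal of Econometrics}, 166, 157--165.

\bibitem{yat} Yata, K. (2021). Optimal decision rules under partial identification. arXiv:2111.04926 (revised version).

\end{thebibliography}

\end{document}
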